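# A short proof of the Cramer–Xing bound by cancellation on a Boolean cube

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cramer and Xing sharpened the Weil–Serre bound for the curves $y^p-y=f(x)$, using the Deuring–Shafarevich formula, Honda–Tate theory and Newton polygons. We prove their sharpening in about a page, for every prime $p$, without quoting any divisibility theorem. Factoring $1+T+\dots+T^{p-1}$ turns a character sum over $\mathbb F_{p^n}$ into an alternating sum over $\{0,1\}^{n(p-1)}$. When that sum is expanded, every term either cancels or is visibly divisible by the required power of $1-e^{2\pi i/p}$.

## 1. The theorem

Let $p$ be a prime, let $q=p^n$, and let $\operatorname{Tr}:\mathbb F_q\to\mathbb F_p$ be the trace. For $f\in\mathbb F_q[x]$ put
$$Z_f=\{x\in\mathbb F_q:\operatorname{Tr}f(x)=0\},\qquad A_f=p\,|Z_f|-q .$$

Suppose that $f$ has degree $m\ge2$ prime to $p$. The smooth projective curve defined by $y^p-y=f(x)$ then has genus $g=(m-1)(p-1)/2$ and $p|Z_f|+1$ rational points. The classical Weil–Serre bound (see [12, Proposition 3.7.8 and Theorem 5.3.1]) therefore reads
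$$|A_f|\le g\lfloor 2\sqrt q\rfloor . \tag{1}$$
Cramer and Xing improved it as follows.

**Theorem.** *Let $f\in\mathbb F_q[x]$ have degree $m\ge 2$ prime to $p$. Put $g=(m-1)(p-1)/2$ and $e=\lceil n/\max(g,2)\rceil$. Then*
$$\Bigl|\,|Z_f|-\frac qp\Bigr|\le p^{\,e-1}\left\lfloor\frac{g\lfloor2\sqrt q\rfloor}{p^{\,e}}\right\rfloor .$$

For odd $n$ we have $e=\lceil n/g\rceil$ if $g>1$, and $e=(n+1)/2$ if $g=1$. These are exactly the two cases of the main theorem of [4] (Theorem 1.1 of the May 2015 version). That theorem assumes that $n\ge3$ is odd, which we do not need.

We take as given the bound (1) that is being improved, as [4] does. It is itself a consequence of the Theorem, and it carries no information about divisibility. Everything else is proved in Section 3.

## 2. Earlier work and what is new

The improvement over (1) comes from the fact that $p^e$ divides $A_f$. Cramer and Xing prove this by showing that the Jacobian has $p$-rank zero, splitting it into simple factors, and applying Honda–Tate theory to their Newton polygons.

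A stronger divisibility is known. Write $s(k)$ for the sum of the base-$p$ digits of $k$.

**Proposition.** *Let $d\ge1$ be an integer, and suppose that $s(k)\le d$ for every monomial $x^k$ occurring in $f\in\mathbb F_q[x]$. Then $p^{\lceil n/d\rceil}$ divides $A_f$.*

This follows from Ax's theorem [1] over $\mathbb F_p$, by Moreno and Moreno's reduction to the prime field [9, 11]. Combining such divisibility with Serre's method goes back to those authors and Litsyn [7, 9]. McGuire and Yılmaz [8] obtained the corresponding slope estimate by crystalline cohomology and used it to strengthen the Cramer–Xing bound.

The simplest existing route to the Theorem that I know is thus this reduction followed by an elementary proof of Ax's theorem over $\mathbb F_p$. For $p=2$ there is a very short one, the *covering method* of Moreno and Moreno [10]. It expands $(-1)^{\sum M}=\prod(1-2M)$ and counts the monomials $M$ needed to cover the variables. It is short because monomials take only the values $0$ and $1$. For odd $p$, the known proofs need more:

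- Ax [1] uses Gauss sums and Stickelberger's congruence.
- Wan [13] lifts the Chevalley–Warning congruence to higher powers of $p$ and estimates the resulting expansion.
- Wilson [14], followed by Clark and Schauz [3], approximates an indicator function modulo powers of $p$ by integer-valued polynomials. This takes one lemma on their coefficients and another on their sums over a box.
- Castro, Randriam, Rubio and Mattson [2] develop a generalized covering method for prime fields.

**What is new** is the proof, not the statements. The key is identity (3) below, which I have not found used for this purpose. It makes the variables Boolean in every characteristic, so the binary covering argument applies as it stands. It also supplies an alternating sign, so terms that miss a variable vanish exactly and need no estimate.

As a result, the proof uses no $p$-adic lifts, no congruences for Gauss sums or binomial coefficients, no integer-valued polynomials and no power sums. For $p=2$ it is a slight streamlining of the covering method. The main gain is that the same few lines now handle all primes.

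## 3. The proof

### Proof of the Proposition

Put
$$\zeta=e^{2\pi i/p},\qquad N=n(p-1),\qquad t=\lceil N/d\rceil,\qquad S(f)=\sum_{x\in\mathbb F_q}\zeta^{\operatorname{Tr}f(x)} .$$

**Step 1: pass to the cube.** Start from
$$1+T+\dots+T^{p-1}=\prod_{j=1}^{p-1}(1-\zeta^jT). \tag{2}$$
Multiply $n$ copies of (2), in variables $T_1,\dots,T_n$, and expand both sides:
$$\sum_{0\le x_1,\dots,x_n<p}\ \prod_i T_i^{x_i}
=\sum_{u\in\{0,1\}^N}(-1)^{|u|}\,\zeta^{\sum_{i,j}ju_{ij}}\prod_i T_i^{\sum_j u_{ij}} .$$
Here $u=(u_{ij})$ with $1\le i\le n$ and $1\le j\le p-1$, and $|u|=\sum u_{ij}$.

Fix a basis $b_1,\dots,b_n$ of $\mathbb F_q$ over $\mathbb F_p$. Apply to both sides the $\mathbb C$-linear map that sends $\prod_i T_i^{x_i}$ to $\zeta^{\operatorname{Tr}f(\sum_i x_ib_i)}$. This gives
$$S(f)=\sum_{u\in\{0,1\}^N}(-1)^{|u|}\zeta^{G(u)},\qquad
G(u)=\operatorname{Tr}f\Bigl(\sum_{i,j}u_{ij}b_i\Bigr)+\sum_{i,j}j\,u_{ij}. \tag{3}$$

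The function $G$ is given by a polynomial over $\mathbb F_p$ of degree at most $d$. Indeed, for $x=\sum u_{ij}b_i$, each power $x^{p^r}=\sum u_{ij}b_i^{p^r}$ is a linear form in $u$. Hence $x^k$ is a product of $s(k)$ linear forms. The trace acts only on the coefficients, because $u_{ij}\in\mathbb F_p$.

**Step 2: expand and cancel.** Write $G=\sum_M c_MM$, where $c_M\in\mathbb F_p$ and each monomial $M$ involves at most $d$ variables. On the cube, $M(u)$ is $0$ or $1$, so
$$\zeta^{G(u)}=\prod_M\bigl(1+(\zeta^{c_M}-1)M(u)\bigr).$$
Substitute this in (3) and expand. With $\mathcal C$ running over all sets of monomials of $G$, we get
$$S(f)=\sum_{\mathcal C}\ \Bigl(\prod_{M\in\mathcal C}(\zeta^{c_M}-1)\Bigr)\Bigl(\sum_{u\in\{0,1\}^N}(-1)^{|u|}\prod_{M\in\mathcal C}M(u)\Bigr).$$

The sum over $u$ is an integer. If some variable occurs in no member of $\mathcal C$, this integer is zero, because flipping that variable negates each summand. Otherwise the members of $\mathcal C$ cover all $N$ variables, so $|\mathcal C|\ge t$. Each factor $\zeta^{c_M}-1$ is a multiple of $1-\zeta$. Therefore $(1-\zeta)^t$ divides $S(f)$ in $\mathbb Z[\zeta]$.

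**Step 3: take the norm.** For $z\in\mathbb F_p$, the sum $\sum_{a\in\mathbb F_p}\zeta^{az}$ is $p$ if $z=0$ and is $0$ otherwise. Hence $A_f=\sum_{a\in\mathbb F_p^*}S(af)$. Steps 1 and 2 apply to each $af$, so $(1-\zeta)^t$ divides the integer $A_f$ in $\mathbb Z[\zeta]$.

By (2) at $T=1$, the norm of $1-\zeta$ from $\mathbb Q(\zeta)$ to $\mathbb Q$ is $p$. Taking norms gives $p^t\mid A_f^{\,p-1}$ in $\mathbb Z$. Thus
$$\operatorname{ord}_pA_f\ge \frac t{p-1}\ge\frac nd ,$$
and so $p^{\lceil n/d\rceil}$ divides $A_f$. ∎

### Proof of the Theorem

We check that $s(k)\le\max(g,2)$ for all $k\le m$. We may suppose that $s=s(k)\ge3$.

- If $p=2$, then $k\ge2^s-1\ge2s+1$, so $g\ge(k-1)/2\ge s$.
- If $p=3$, then $k$ has at least two digits, so $k>s$ and $g\ge k-1\ge s$.
- If $p\ge5$, then $g\ge2(k-1)\ge2(s-1)\ge s$.

The Proposition with $d=\max(g,2)$ now shows that $A_f/p^e$ is an integer. By (1),
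$$\frac{|A_f|}{p^e}\le\left\lfloor\frac{g\lfloor2\sqrt q\rfloor}{p^e}\right\rfloor .$$
Since $A_f/p=|Z_f|-q/p$, multiplying by $p^{e-1}$ gives the Theorem. ∎

## 4. Two by-products

Neither of these is needed above.

**The digit-sum bound.** Let $d$ be the largest digit sum of an exponent occurring in $f$. The same rounding gives the Theorem with $e=\lceil n/d\rceil$. Since $d\le(p-1)\lceil\log_p(m+1)\rceil$, this also recovers the known strengthening in which the denominator of the exponent is logarithmic in $m$ (compare [8]).

**The Ax–Katz theorem over prime fields** [1, 6]. *Let $F_1,\dots,F_r\in\mathbb F_p[x_1,\dots,x_n]$ have positive degrees $d_1,\dots,d_r$ with maximum $d$, and let $V$ be the number of their common zeros in $\mathbb F_p^n$. Then $\operatorname{ord}_pV\ge(n-\sum d_i)/d$.*

Hou [5] deduced the case of systems from that of a single polynomial. The cube handles systems directly.

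*Proof.* We have
$$p^rV=\sum_{x\in\mathbb F_p^n,\ y\in\mathbb F_p^r}\zeta^{\sum_i y_iF_i(x)}.$$
Step 1 replaces each coordinate of $x$ and $y$ by a sum of $p-1$ Boolean variables, and adds a linear form to the exponent. Each resulting monomial contains at most one $y$-variable and at most $d$ of the $x$-variables. If it contains a variable coming from $y_i$, then it contains at most $d_i$ of the $x$-variables.

Let $\mathcal C$ cover all the variables, and for each $y$-variable choose a member of $\mathcal C$ containing it. These $r(p-1)$ members are distinct, and together they cover at most $(p-1)\sum d_i$ of the $x$-variables. The other members must cover the rest, so
$$|\mathcal C|\ge(p-1)\Bigl(r+\frac{n-\sum d_i}{d}\Bigr).$$
Step 2 and the norm argument of Step 3 give $\operatorname{ord}_p(p^rV)\ge r+(n-\sum d_i)/d$. ∎
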